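\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{Radiation Fields and Support Theorems on Kerr Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove support theorems for the radiation fields of finite energy waves on
subextremal Kerr black holes, at null infinity and at the event horizon. The
Cauchy data vanish beyond a given optical radius if and only if the radiation
fields vanish on the corresponding half-lines and satisfy moment conditions in
spheroidal harmonics. We then show that, without the moment conditions, the wave
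is a limit near the end in question of solutions which are polynomial in time. In
particular, a wave which does not radiate through the horizon near the
bifurcation sphere is invariant there under the horizon generator.
\end{abstract}
\maketitle

\section{Introduction}

Support theorems for radiation fields go back to Helgason \cite{He} and to Lax and
Phillips \cite{LP}. S\'a Barreto extended them to asymptotically hyperbolic and
asymptotically Euclidean manifolds \cite{SB1,SB2}, and used the first of these
results to solve an inverse scattering problem. Much less is known for black holes.
Baskin and Wang \cite[Theorem 1.4]{BW} proved a support theorem on the
Schwarzschild spacetime, for smooth data which are known in advance to have compact
support. They discuss the difficulty of removing this hypothesis
\cite[Remark 1.5]{BW}, and they leave open the description of the range of the
radiation field. We give necessary and sufficient conditions, valid for all finite
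energy data on every subextremal Kerr spacetime, for radiation fields to come from
data supported inside a given optical radius.

It is useful to begin with Minkowski space. The radiation fields of a wave $\psi$ on
$\rr^{1+3}$, introduced by Friedlander \cite{Fr}, are
\[
\mc R_\pm\psi(s,\vartheta)=\lim_{r\to\infty}r\,\p_t\psi(s\pm r,r\vartheta).
\]
If the Cauchy data vanish for $r>R$, then $\mc R_+\psi=0$ for $s<-R$ and
$\mc R_-\psi=0$ for $s>R$. The converse holds for rapidly decreasing data, or under
Helgason's moment conditions. It fails for general data of finite energy, and the
exceptional solutions are described in \cite{KLLS,CL}.

Now let $|a|<M$, let $\Delta_r=r^2-2Mr+a^2$, and let $r_+$ be the larger root of
$\Delta_r$. The Kerr exterior is $\rr_t\times(r_+,\infty)_r\times S^2$. We write
$\vartheta=(\theta,\phi)\in S^2$, denote by $\Delta_S\geq0$ the Laplacian of $S^2$, and
by $\|\cdot\|$ the norm of $L^2(S^2)$. The wave equation is
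\begin{equation}\label{wave}
\p_r(\Delta_r\p_r\psi)-\frac{\big((r^2+a^2)\p_t+a\p_\phi\big)^2\psi}{\Delta_r}
+a^2\sin^2\theta\,\p_t^2\psi+2a\p_t\p_\phi\psi-\Delta_S\psi=0 .
\end{equation}
Fix a coordinate $x\in\rr$ with $dx/dr=(r^2+a^2)/\Delta_r$, and put
\[
\Psi=(r^2+a^2)^{1/2}\psi,\qquad w=\frac{\Delta_r}{(r^2+a^2)^2}.
\]
We call $\Psi$ a \emph{wave} if $\psi$ solves \eqref{wave}. Its energy is
\begin{equation}\label{energy}
E(t)=\int_\rr\Big(\Big\|\p_t\Psi+\frac{a\,\p_\phi\Psi}{r^2+a^2}\Big\|^2
+\|\p_x\Psi\|^2+w\|\Psi\|_{H^1(S^2)}^2\Big)dx .
\end{equation}

We treat the two ends together, with the following conventions. The integer $n$ is
attached to the angular momentum $\ell$ defined below.
\[
\begin{array}{llll}
\text{at infinity:}& y=x,&\Omega=0,& n=\ell;\\[2pt]
\text{at the horizon:}& y=-x,&\Omega=a/(r_+^2+a^2),& n=0 .
\end{array}
\]
Once an end is chosen, we replace $\phi$ by $\phi-\Omega t$. Then $\p_t$ is the
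stationary Killing field in the first case, and the generator of the horizon in the
second. We set
\[
\|\Psi\|_{t,Y}^2=\int_Y^\infty\big(\|\p_t\Psi\|^2+\|\p_y\Psi\|^2
+w\|\Psi\|^2_{H^1(S^2)}\big)(t,y)\,dy,\qquad W(Y)=\int_Y^\infty w\,dy .
\]
At infinity $W\leq 1/r$, and at the horizon $W=O(r-r_+)$. The radiation fields of a
finite energy wave at the chosen end are
\begin{equation}\label{rad}
\mc R_\pm\Psi(s,\vartheta)=\lim_{y\to\infty}\tfrac12
(\p_t\Psi\mp\p_y\Psi)(s\pm y,y,\vartheta)\ \in L^2(\rr\times S^2),
\end{equation}
see Lemma \ref{exist}. For smooth compactly supported data they are the usual
restrictions of $\p_t\Psi$ to future and past null infinity, or to the future and
past horizons. We say that $\Psi$ \emph{does not radiate beyond $R$} if
\begin{equation}\label{norad}
\mc R_+\Psi=0\ \text{ for } s<-R,\qquad \mc R_-\Psi=0\ \text{ for } s>R .
\end{equation}
A time translation reduces any other pair of endpoints to this case.

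When $a\neq0$ the hypersurfaces $t\pm y=\mathrm{const}$ are not null. In Section
\ref{sec:kerr} we define an optical function $\varrho(y,\theta)$ with
$y\leq\varrho\leq y+a^2W(y)$, and the region which corresponds to \eqref{norad} is
\[
\mc D_R=\{|t|<\varrho-R\}.
\]

Finally, let $L^2_m\subset L^2(S^2)$ be the space where $\p_\phi=im$, and consider on it
the spheroidal operator
\begin{equation}\label{Q}
Q(\om)=\Delta_S+a^2(\om+m\Omega)^2\sin^2\theta .
\end{equation}
For real $\om$ its eigenvalues are simple. We label them in increasing order by
$\ell\geq|m|$, and let $\Pi_{\ell m}(\om)$ be the corresponding projections, extended by
zero on the other spaces $L^2_{m'}$. They are holomorphic near the real axis. Our first
result is

\begin{theo}\label{support}
Let $\Psi$ be a finite energy wave, choose one of the two ends, and let $R\in\rr$.
The following are equivalent.
\begin{itemize}
\item[(a)] The Cauchy data of $\Psi$ at $t=0$ vanish on $\{\varrho>R\}$.
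\item[(b)] $\Psi$ does not radiate beyond $R$, and for all $m$ and $\ell\geq|m|$,
\begin{equation}\label{moment}
\Pi_{\ell m}(i\sigma)\int_{-R}^\infty e^{-\sigma s}\,\mc R_+\Psi(s,\cdot)\,ds
=o(\sigma^{n})\quad\text{as }\sigma\to0^+ .
\end{equation}
\item[(c)] $\Psi$ does not radiate beyond $R$, and
$\|\Psi\|_{0,Y}+\|\Psi(0,Y)\|=O(Y^{-N})$ as $Y\to\infty$, for every $N$.
\end{itemize}
\end{theo}

Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS2} showed that the two forward
radiation fields of a finite energy wave are arbitrary $L^2$ functions, and that they
determine the backward ones through the scattering operator. Theorem \ref{support},
applied at both ends, therefore describes in terms of that operator the range of
$\mc R_+$ on compactly supported data of finite energy.

We turn to the waves which satisfy \eqref{norad} but not \eqref{moment}. Put
$D=i\p_t$. If $h$ is holomorphic near $0$, then $h(D)$ acts on polynomials in $t$
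through the Taylor series of $h$. Let $\mc M_{\ell m}$ be the space of waves $P$
which are polynomial in $t$ and satisfy
\[
\Pi_{\ell m}(D)P=P,\qquad \|P\|_{t,Y}<\infty\quad\text{for all } t,Y\in\rr .
\]
A \emph{multipole} is a finite sum of elements of these spaces.

\begin{theo}\label{null}
The space $\mc M_{\ell m}$ has dimension $n+1$, and its elements have degree at most
$n$ in $t$. Let $\Psi$ be a finite energy wave.
\begin{itemize}
\item[(i)] If $\Psi$ does not radiate beyond $R$ and $Y-4a^2W(Y)>R$, then $\Psi$ is a
limit of multipoles for $\|\cdot\|_{0,Y}$.
\item[(ii)] If $\Psi$ is a limit of multipoles for $\|\cdot\|_{0,Y}$, then $\Psi$ does
not radiate beyond $Y+a^2W(Y)$.
\end{itemize}
\end{theo}

At infinity there are stationary multipoles of size $y^{-\ell}$ for every $\ell$, so no
finite $N$ would suffice in Theorem \ref{support}(c). The radius in Theorem
\ref{support} is sharp. For $a\neq0$ the radii in (i) and (ii) differ by $O(a^2W)$, and
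we do not close this gap. At the horizon all multipoles are stationary, and we obtain
the sharp statement

\begin{theo}\label{horizon}
At the horizon, a finite energy wave $\Psi$ does not radiate beyond $R$ if and only if
$\p_t\Psi=0$ in $\mc D_R$. In that case, $\Psi=0$ in $\mc D_R$ if and only if
$\Psi(0,y)\to0$ weakly in $L^2(S^2)$ as $y\to\infty$.
\end{theo}

Apart from \cite{BW}, the closest results are the uniqueness theorems of Alexakis,
Schlue and Shao \cite{ASS}, for solutions vanishing to infinite order on part of null
infinity, of Ionescu and Klainerman \cite{IK}, for solutions which are regular on a
bifurcate horizon, and of \cite{DRS2}, where the radiation fields vanish on the whole
line.

For $a=0$ one can project on spherical harmonics and work in one space dimension. For
$a\neq0$ the separation of variables of Carter \cite{Ca} depends on the frequency. The
operators $\Pi_{\ell m}(D)$ are not local in $t$, and they need not preserve
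\eqref{norad}. We use them only near the real axis, where they produce the multipoles.
To move far into the complex plane, we apply the symmetry $e^{-\eps Q(D)}$ and estimate
functions of $Q(\om)$ by its numerical range, at the height $|\Im\om|\sim1/\eps$. This
choice is in the spirit of Tataru's Gaussian regularization \cite{Ta}. As in \cite{SB1},
the sharp radius is reached with Tataru's uniqueness theorem.

Section \ref{sec:model} treats the flat radial equation and its perturbations. Section
\ref{sec:kerr} collects the facts about Kerr that we need, and Section \ref{sec:jost}
contains the main estimate. We study the radiation fields in Section \ref{sec:rad},
expand a non-radiating wave in multipoles in Section \ref{sec:mult}, and prove the three
theorems in Section \ref{sec:supp}. The estimates for Jost solutions are proved in the
appendix.

\section{The model case of Minkowski space}\label{sec:model}

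If $M=a=0$, then $y=r$, and a wave with angular momentum $n$ solves
$\p_t^2p-\p_y^2p+n(n+1)y^{-2}p=0$. The stationary solutions are $y^{-n}$ and $y^{n+1}$.
For $\sigma>0$ there is the solution $e^{\sigma t}h_\sigma(y)$, where
\begin{equation}\label{hankel}
h_\sigma(y)=e^{-\sigma y}\sum_{j=0}^n\frac{(n+j)!}{j!\,(n-j)!}(2\sigma y)^{-j}.
\end{equation}
The pole of order $n$ at $\sigma=0$ accounts for the exponent in \eqref{moment}. These
features persist under perturbation.

\begin{lem}\label{model}
Let $V_0(y)=n(n+1)y^{-2}+O(y^{-5/2})$ be continuous.
\begin{itemize}
\item[(i)] The equation $p''=V_0p$ has solutions $e_-\sim y^{-n}$ and $e_+\sim y^{n+1}$
as $y\to\infty$, with $e_\pm'=O(|e_\pm|/y)$. If $-n<\nu<n+1$ and
$f=(\alpha+o(1))y^{\nu-2}$, then $p''-V_0p=f$ has a solution with
\[
p=\Big(\frac{-\alpha}{(n+\nu)(n+1-\nu)}+o(1)\Big)y^\nu,\qquad p'=O(y^{\nu-1}).
\]
\item[(ii)] Let $V_\sigma=V_0+O(\sigma y^{-2})$, and let $u_\sigma\sim e^{-\sigma y}$ solve
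$u''=(\sigma^2+V_\sigma)u$. There are $y_1$ and $\sigma_1>0$ such that
$|u_\sigma/h_\sigma-1|\leq1/2$ for $y\geq y_1$ and $0<\sigma\leq\sigma_1$.
\end{itemize}
\end{lem}

\begin{proof}
Put $h_0=y^{-n}$ and $\tilde V=V_\sigma-n(n+1)y^{-2}$. For $\sigma\geq0$, the function
$h_\sigma k$ is a solution if
\[
k(y)=1+\int_y^\infty\Big(\int_y^s\frac{h_\sigma(s)^2}{h_\sigma(s')^2}\,ds'\Big)
\tilde V(s)k(s)\,ds .
\]
Since $e^{\sigma y}h_\sigma$ is positive and non-increasing, the inner integral is at most
$\min(s,1/\sigma)$. Moreover
\[
\int_y^\infty\min(s,1/\sigma)|\tilde V|\,ds\leq C(y^{-1/2}+\sigma^{1/2}),\qquad y\geq1 .
\]
Iteration gives (ii), and for $\sigma=0$ it gives $e_-$. For the rest of (i), take
$e_+=(2n+1)e_-\int_{y_1}^ye_-^{-2}$ and
\[
p=-\frac1{2n+1}\Big(e_+\int_y^\infty e_-f+e_-\int_{y_1}^ye_+f\Big).\qedhere
\]
\end{proof}

\section{Kerr spacetimes}\label{sec:kerr}

\subsection{The energy}
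By Hardy's inequality, \eqref{energy} is equivalent to the degenerate energy of
\cite{DRS2}, and smooth compactly supported data are dense among data of finite energy.
The only global result that we use is the following.

\begin{theo}[\cite{DRS1,DRS2}]\label{drs}
Let $|a|<M$. There is $C$ such that every wave with smooth compactly supported data
satisfies $E(t)\leq CE(0)$ for all $t\in\rr$. Such a wave tends to zero as
$|t|\to\infty$, locally uniformly in $(x,\vartheta)$.
\end{theo}

The decay is proved in \cite{DRS1}. The bound follows from \cite{DRS2}, where the energy
is shown to be equivalent to the squared $L^2$ norm of the forward radiation fields, which
is invariant under time translation. By density, every finite energy wave satisfies
\begin{equation}\label{bounds}
\begin{gathered}
\|\Psi\|_{t,Y}\leq C_YE(0)^{1/2},\qquad
\|\Psi(t,y)\|\leq C\jp y^{1/2}E(0)^{1/2},\\
\lim_{t\to\infty}\|\Psi(t,y)\|=0 .
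\end{gathered}
\end{equation}
The projection on $L^2_m$ maps waves to waves, and the sum over $m$ converges in energy.

\subsection{The equation near an end}
In the coordinates $(t,y,\vartheta)$, equation \eqref{wave} becomes
\begin{equation}\label{wave2}
(\p_t^2-\p_y^2+\mc V)\Psi=0,
\end{equation}
where $\mc V$ is a second order operator in $(t,\vartheta)$ whose coefficients are
independent of $t$ and $O(y^{-2})$ as $y\to\infty$. On $L^2_m$,
\begin{equation}\label{V}
\mc V=w(y)Q(D)+b(y)D+c(y).
\end{equation}
Here, with $\beta=m\Omega-am/(r^2+a^2)$,
\[
b=-2\beta-2amw,\qquad
c=\frac{\p_y^2\sqrt{r^2+a^2}}{\sqrt{r^2+a^2}}-\beta^2-2am^2\Omega w .
\]
At infinity $y=r+2M\log r+O(1)$, so $w=y^{-2}+O(y^{-3}\log y)$ and $b,c=O(y^{-3})$. At the
horizon $w,b,c$ decay exponentially. At both ends
\begin{equation}\label{symbol}
\p_y^j(w,b,c)=O(y^{-2-j}),\qquad j\geq0 .
\end{equation}

\subsection{The optical function}
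Since $a^2w<1/2$, the metric
\[
g=(1-a^2w\sin^2\theta)\,(dy^2+w^{-1}d\vartheta^2)
\]
on $\rr_y\times S^2$ is complete. By \eqref{V}, a wave with values in $L^2_m$ solves an
equation
\begin{equation}\label{static}
(\p_t^2+\Delta_g+L_m)\Psi=0,
\end{equation}
where $\Delta_g\geq0$ and $L_m$ is a first order operator with smooth coefficients
independent of $t$. This holds in the ergoregion too. Let $d_Y$ be the $g$-distance to
$\{y\geq Y\}$. For $Y\geq y$, the quantity $Y-d_Y$ is non-decreasing in $Y$ and lies
between $y$ and $y+a^2W(y)$. We define
\[
\varrho=\lim_{Y\to\infty}(Y-d_Y).
\]
This function is $1$-Lipschitz for $g$. It is an optical function of the kind studied in
\cite{PI}.

\begin{lem}\label{ucp}
\begin{itemize}
\item[(i)] If the Cauchy data of a wave vanish on $\{\varrho>R\}$, then the wave vanishes
in $\mc D_R$.
\item[(ii)] If a distribution solution of \eqref{wave2} vanishes for $|t|<y-4a^2W(y)-R$,
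then it vanishes in $\mc D_R$.
\end{itemize}
\end{lem}

\begin{proof}
We may fix $m$. Part (i) is finite speed of propagation for \eqref{static}. For (ii) we use
Tataru's theorem \cite{Ta}, see also \cite{RZ,KKL}: a solution of an equation of the form
\eqref{static} which vanishes in $(-T,T)\times O$, with $O$ open, vanishes where
$|t|+d_g(\cdot,O)<T$. It applies to distributions because mollification in $t$ produces
smooth solutions. Take $O=\{y>Y\}$ and $T=Y-4a^2W(Y)-R$, and let $Y\to\infty$.
\end{proof}

\section{The spheroidal operator and the Jost solutions}\label{sec:jost}

From now on $m$ is fixed unless stated otherwise, and we drop it from the notation.
Constants may depend on $m$, and on $Y$ when we work in $y\geq Y$.

\subsection{The spheroidal operator}
For real $\om$ the eigenvalues $\La_\ell(\om)$ of $Q(\om)$ are simple, since the solutions of
the eigenvalue equation which are smooth at a pole form a line. The min-max principle gives
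$0\leq\La_\ell-\ell(\ell+1)\leq a^2(\om+m\Omega)^2$. The gaps between eigenvalues are
therefore bounded below, locally uniformly in $\om$. By analytic perturbation theory
\cite{Ka}, each compact interval has a complex neighbourhood on which all $\La_\ell$ and
$\Pi_\ell$ are holomorphic and, uniformly in $\ell$,
\begin{equation}\label{pert}
|\La_\ell(\om)-\ell(\ell+1)|\leq C,\qquad \|\Pi_\ell(\om)\|_{L^2\to H^2}\leq C\jp\ell^2 .
\end{equation}
We fix a disc $\mathbb D$ centred at $0$ whose closure lies in such a neighbourhood.

For every $\om\in\cc$, the numerical range of $Q(\om)$ is contained in the convex set
\[
\mc N(\om)=\{s+\tau a^2(\om+m\Omega)^2:\ s\geq0,\ 0\leq\tau\leq1\}.
\]
Let $\gamma(\om)$ be the boundary of the $1$-neighbourhood of $\mc N(\om)$. The operator
$Q(\om)$ has compact resolvent, whose norm on $\gamma(\om)$ is at most $1$. If $f$ is entire
and decays exponentially as $\Re\La\to+\infty$ in horizontal strips, the Cauchy integral
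over $\gamma(\om)$ defines $f(Q(\om))$, and
\begin{equation}\label{dunford}
\|f(Q(\om))\|_{L^2\to H^2}\leq C\jp\om^2\int_{\gamma(\om)}\jp\La\,|f(\La)|\,|d\La| .
\end{equation}
The identity $f(Q)=\sum_\ell f(\La_\ell)\Pi_\ell$ holds for real $\om$, and by analytic
continuation in the neighbourhoods above. Since $|z^2|=\Re(z^2)+2(\Im z)^2$, we have
\begin{equation}\label{sector}
|\La|\leq\Re\La+2a^2(\Im\om)^2+2\qquad\text{for }\La\in\gamma(\om).
\end{equation}
We also note that $\|e^{-\eps Q(\om)}\|\leq e^{\eps a^2(\Im\om)^2}$ for $\eps>0$.

\subsection{The Jost solutions}
Consider the radial equation
\begin{equation}\label{ode}
u''+\om^2u=Vu,\qquad V=w\La+b\om+c,\qquad\La\in\cc .
\end{equation}
The next lemma is proved in the appendix.

\begin{lem}\label{jost}
For $\pm\Im\om\geq0$ and $\om\neq0$, equation \eqref{ode} has a solution
$u_\pm(y;\om,\La)=e^{\pm i\om y}k_\pm$ with $k_\pm\to1$ as $y\to\infty$. It is continuous in
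$(\om,\La)$, entire in $\La$, and holomorphic in $\om$ in the open half-plane. For $y\geq Y$,
with $B=C(|\La|+\jp\om)$,
\begin{align}
|k_\pm|&\leq4(1+B/|\om|)^{\sqrt B},\qquad |\p_yk_\pm|\leq B\sup_{y\geq Y}|k_\pm|,\label{j1}\\
|k_\pm|&\leq C_\delta\min\big(e^{|\La|W(Y)/|\om|},\ e^{C_\delta|\La|^{2/3}}\big)
\qquad\text{if }|\om|\geq\delta>0 .\label{j2}
\end{align}
For real $\om\neq0$, the functions $k_\pm$ are smooth in $(\om,\La)$. As $y\to\infty$ one has
$k_\pm-1=O(y^{-1})$ and $\p_yk_\pm=O(y^{-2})$, with all derivatives in $(\om,\La)$ and
locally uniformly in these variables.
\end{lem}

For $0<\eps\leq1$ we define
\[
U^\eps_\pm(\om,y)=f(Q(\om)),\qquad f(\La)=e^{-\eps\La}u_\pm(y;\om,\La).
\]
By \eqref{dunford}, \eqref{sector} and the second bound in \eqref{j2}, this operator is
holomorphic for $\pm\Im\om>0$. It is continuous and polynomially bounded on each set
$\{0\leq\pm\Im\om\leq\sigma,\ |\om|\geq\delta\}$. The main estimate is

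\begin{prop}\label{main}
Let $\sigma=2W(Y)/\eps\geq1$. For $\pm\Im\om=\sigma$ and $y\geq Y$,
\[
\|U^\eps_\pm(\om,y)\|_{L^2\to H^2}+\|\p_yU^\eps_\pm(\om,y)\|_{L^2\to H^2}
\leq C\eps^{-3}\jp\om^3e^{-\sigma(y-4a^2W(Y))},
\]
with $C$ independent of $\eps$.
\end{prop}

\begin{proof}
Since $|\om|\geq\sigma$, Lemma \ref{jost} gives
$|u_\pm|+|\p_yu_\pm|\leq C\jp\om\jp\La e^{-\sigma y}e^{\eps|\La|/2}$. By \eqref{sector}, on
$\gamma(\om)$,
\[
|e^{-\eps\La}|\leq e^{2}e^{-\eps|\La|}e^{2\eps a^2\sigma^2}
=e^2e^{-\eps|\La|}e^{4a^2W(Y)\sigma}.
\]
The curve $\gamma(\om)$ is convex, so its length inside a disc of radius $T$ is at most
$2\pi T$. Hence $\int_{\gamma(\om)}\jp\La^2e^{-\eps|\La|/2}|d\La|\leq C\eps^{-3}$, and
\eqref{dunford} gives the result.
\end{proof}

\section{The Radiation Fields}\label{sec:rad}

\begin{lem}\label{exist}
For every finite energy wave, the limits \eqref{rad} exist in $\mc S'(\rr;H^{-2}(S^2))$, and
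$\|\mc R_\pm\Psi\|^2_{L^2(\rr\times S^2)}\leq CE(0)$.
\end{lem}

\begin{proof}
Let $Z_\pm(s,y)$ be the expression under the limit. By \eqref{wave2},
$\p_yZ_\pm=\mp\frac12(\mc V\Psi)(s\pm y,y)$. By \eqref{bounds} this is $O(y^{-3/2})$ in
$\mc S'(\rr;H^{-2})$, so the limit exists. It is also the limit of the averages
$L^{-1}\int_L^{2L}Z_\pm\,dy$. Their squared norm in $L^2((-S,S)\times S^2)$ is at most
$L^{-1}(L+2S)\sup_t\|\Psi\|^2_{t,0}$. Let $L\to\infty$, and then $S\to\infty$.
\end{proof}

We write $\hat f(\om)=\int e^{i\om t}f(t)\,dt$, so that $D$ corresponds to multiplication by
$\om$, and $\mc F^{-1}$ for the inverse transform. For a finite energy wave with values in
$L^2_m$ we put
\[
F_\pm=\mc R_\pm\Psi,\qquad G_\pm(\om)=\frac{i\hat F_\pm(\om)}{\om},\qquad
J_{\pm,\ell}(\om,y)=u_\pm(y;\om,\La_\ell(\om))\,\Pi_\ell(\om)G_\pm(\om).
\]

\begin{prop}\label{repr}
As distributions in $\om\in\rr\setminus\{0\}$, we have
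$\Pi_\ell\hat\Psi=J_{+,\ell}+J_{-,\ell}$.
\end{prop}

\begin{proof}
The distribution $f=\Pi_\ell\hat\Psi$ solves \eqref{ode} with $\La=\La_\ell(\om)$. Thus
$f=u_+\alpha_++u_-\alpha_-$, with $\alpha_\pm$ independent of $y$. The Wronskian
$u_-u_+'-u_-'u_+$ equals $2i\om$, so
\[
2i\om\,\alpha_+=u_-\p_yf-f\,\p_yu_-
=k_-\,e^{-i\om y}(\p_y+i\om)f-(\p_yk_-)\,e^{-i\om y}f .
\]
Now $e^{-i\om y}(\p_y+i\om)\hat\Psi=-2\hat Z_+(\cdot,y)$ tends to $-2\hat F_+$. Also
$e^{-i\om y}\hat\Psi$ is the Fourier transform of $\Psi(\cdot+y,y)$, so it is $O(y^{1/2})$ in
$\mc S'$. Letting $y\to\infty$ and using the last part of Lemma \ref{jost}, we get
$\alpha_+=\Pi_\ell G_+$. In the same way $\alpha_-=\Pi_\ell G_-$.
\end{proof}

\section{The Radiation Fields and the Multipoles}\label{sec:mult}

We first describe the spaces $\mc M_\ell=\mc M_{\ell m}$. At both ends,
$V_0=w\La_\ell(0)+c$ satisfies the hypothesis of Lemma \ref{model}.

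\begin{lem}\label{dim}
The space $\mc M_\ell$ has dimension $n+1$. A non-zero element has degree $d\leq n$, and the
norm of its coefficient of $t^d$ is comparable to $y^{-n}$ as $y\to\infty$.
\end{lem}

\begin{proof}
Near $0$ write $\Pi_\ell(\om)=S(\om)\otimes S^*(\om)$, with $S$ a holomorphic eigenfunction and
$S^*$ a holomorphic functional. The polynomial waves with $\Pi_\ell(D)P=P$ are the functions
$P=S(D)p$, where $p=S^*(D)P=\sum_{k=0}^dp_k(y)t^k/k!$ solves
$\p_y^2p=(\p_t^2+w\La_\ell(D)+bD+c)p$. This equation reads
\begin{equation}\label{rec}
p_k''-V_0p_k=p_{k+2}+\sum_{j\geq1}v_jp_{k+j},\qquad v_j=O(y^{-2}).
\end{equation}
Moreover $P\in\mc M_\ell$ if and only if $w^{1/2}p_0$, all the $p_k'$, and the $p_k$ with
$k\geq1$ are square integrable near $y=\infty$.

Let $P\in\mc M_\ell$ with $p_d\neq0$. Then every $p_k$ is $O(y^{1/2})$. Hence
$p_d=\alpha_0e_-$ with $\alpha_0\neq0$. We solve \eqref{rec} downwards with Lemma
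\ref{model}(i), the solution $e_+$ being excluded at each step, and obtain
\[
p_{d-j}=(\alpha_j+o(1))\,y^{j-n},\qquad 0\leq j\leq\min(d,2n),
\]
with $\alpha_j\neq0$ for even $j$. Suppose that $d>n$. If $n$ is even, then $p_{d-n}$ has a
non-zero limit, although $d-n\geq1$. If $n$ is odd, then $p_{d-n-1}$ grows linearly. Both are
impossible. Thus $d\leq n$, and $\dim\mc M_\ell\leq n+1$.

Conversely, let $d\leq n$ and $p_d=e_-$. The same recursion gives a solution with
$p_k=O(y^{d-k-n})$ and $p_k'=O(y^{d-k-n-1})$, which defines an element of $\mc M_\ell$ of
degree $d$.
\end{proof}

For the rest of the section, $\Psi$ is a finite energy wave with values in $L^2_m$ which does
not radiate beyond $R$. Then $\hat F_\pm$ extends holomorphically to $\pm\Im\om>0$, takes its
boundary values in $L^2$, and satisfies
\begin{equation}\label{hardy}
\|\hat F_\pm(\om)\|\leq C|\Im\om|^{-1/2}e^{R|\Im\om|}.
\end{equation}
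By \eqref{j1}, $J_{\pm,\ell}$ is holomorphic in the half-disc
$\mathbb D_\pm=\mathbb D\cap\{\pm\Im\om>0\}$ and is bounded there by a power of
$1/|\Im\om|$. It therefore has a distributional boundary value \cite[Theorem 3.1.11]{Ho}. By
Proposition \ref{repr}, the distribution
\begin{equation}\label{defP}
\hat P_\ell:=\Pi_\ell\hat\Psi-J_{+,\ell}(\om+i0)-J_{-,\ell}(\om-i0)
\end{equation}
on $\mathbb D\cap\rr$ is supported at $\om=0$. It solves \eqref{ode} with $\La=\La_\ell(\om)$,
and it is fixed by $\Pi_\ell$. So its inverse Fourier transform $P_\ell$ is a wave, polynomial
in $t$, with $\Pi_\ell(D)P_\ell=P_\ell$.

Fix $\chi\in C_0^\infty(\mathbb D)$, equal to $1$ near $0$, with
$\bar\p\chi=O(|\Im\om|^N)$ for all $N$. Let $h$ be holomorphic and bounded in $\mathbb D$. By
\eqref{defP} and Stokes' formula,
\begin{equation}\label{PB}
\begin{gathered}
h(D)P_\ell=\mc F^{-1}(\chi h\Pi_\ell)*\Psi-I_{+,\ell}-I_{-,\ell},\\
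I_{\pm,\ell}(t,y)=\pm\frac i\pi\int_{\mathbb D_\pm}(\bar\p\chi)\,h\,e^{-i\om t}J_{\pm,\ell}\,dA,
\end{gathered}
\end{equation}
where $*$ is convolution in $t$ and $dA$ is Lebesgue measure.

\begin{lem}\label{Pbound}
For fixed $t$, $\|I_{\pm,\ell}(t,y)\|=O(y^{-N})$ for all $N$. Moreover $P_\ell\in\mc M_\ell$,
and
\[
\|h(D)P_\ell\|_{t,Y}\leq C_{t}\,e^{C\jp\ell^{4/3}}\sup_{\mathbb D}|h| .
\]
\end{lem}

\begin{proof}
The support of $\bar\p\chi$ avoids $0$. On it, \eqref{pert}, \eqref{j1}, \eqref{j2} and
\eqref{hardy} give
\[
\|J_{\pm,\ell}\|_{H^2}+\|\p_yJ_{\pm,\ell}\|_{H^2}
\leq Ce^{C\jp\ell^{4/3}}|\Im\om|^{-1/2}e^{-y|\Im\om|},\qquad y\geq Y .
\]
Since $\bar\p\chi$ vanishes to infinite order on $\rr$, the $H^2$ norms of $I_{\pm,\ell}$ and of
its first derivatives in $(t,y)$ are at most
$C_{t,N}e^{C\jp\ell^{4/3}}\jp y^{-N}\sup|h|$. By \eqref{pert} and Cauchy's inequalities,
\[
\|\mc F^{-1}(\chi h\Pi_\ell)(t)\|_{L^2\to H^2}\leq C_N\jp\ell^2\jp t^{-N}\sup|h| .
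\]
The first term in \eqref{PB} is then estimated by \eqref{bounds} and Minkowski's inequality.
\end{proof}

We can now show that $\Psi$ is the sum of the $P_\ell$, in the sense of Abel.

\begin{prop}\label{expansion}
Let $\varphi\in C_0^\infty(-\eta,\eta)$ and $h^\eps_\ell=\hat\varphi\,e^{-\eps\La_\ell}$. If
$|t|+\eta+R<Y-4a^2W(Y)$, then
\[
\lim_{\eps\to0}\Big\|\varphi*\Psi-\sum_\ell h^\eps_\ell(D)P_\ell\Big\|_{t,Y}=0 .
\]
For each $\eps>0$ the series converges absolutely for $\|\cdot\|_{t,Y}$.
\end{prop}

\begin{proof}
The convergence of the series follows from Lemma \ref{Pbound} and \eqref{pert}. Put
$K_\eps=\mc F^{-1}(\hat\varphi\,e^{-\eps Q})$ and $\Psi^\eps=K_\eps*\Psi$. For $|\Im\om|\leq1$
and $\eps\leq1$, the operator $e^{-\eps Q(\om)}$ is uniformly bounded on $L^2$. As it commutes
with $Q(\om)$, its norm on $H^2$, and hence on $H^1$, is at most $C\jp\om^2$. On these spaces it
tends strongly to the identity as $\eps\to0$. Therefore $\|K_\eps(t)\|\leq Ce^{-|t|}$ and
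$K_\eps(t)\to\varphi(t)$ strongly, on $L^2$ and on $H^1$. By \eqref{bounds} and dominated
convergence,
\begin{equation}\label{conv}
\|\Psi^\eps-\varphi*\Psi\|_{t,Y}\to0 .
\end{equation}

We split $\hat\Psi^\eps=\chi\hat\Psi^\eps+(1-\chi)\hat\Psi^\eps$. The series
$e^{-\eps Q}=\sum e^{-\eps\La_\ell}\Pi_\ell$ converges with all its derivatives on compact
intervals. So Proposition \ref{repr} gives
\[
(1-\chi)\hat\Psi^\eps=(1-\chi)(H_++H_-),\qquad H_\pm=\hat\varphi\,U^\eps_\pm G_\pm .
\]
In $\mathbb D_\pm$ we have $H_\pm=\sum_\ell h_\ell^\eps J_{\pm,\ell}$. We sum \eqref{PB} over
$\ell$ with $h=h^\eps_\ell$, and add the contribution of $1-\chi$. This yields
\[
\Psi^\eps-\sum_\ell h^\eps_\ell(D)P_\ell=A_++A_-,
\]
where
\[
A_\pm=\frac1{2\pi}\int_\rr(1-\chi)e^{-i\om t}H_\pm\,d\om
\pm\frac i\pi\int_{\mathbb D_\pm}(\bar\p\chi)\,e^{-i\om t}H_\pm\,dA .
\]
The function $H_\pm$ is holomorphic in the whole half-plane $\pm\Im\om>0$, and $\hat\varphi$
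decays rapidly in horizontal strips. Stokes' formula, applied to $(1-\chi)e^{-i\om t}H_\pm$,
gives for large $\sigma$
\[
A_\pm(t,y)=\frac1{2\pi}\int_{\Im\om=\pm\sigma}
e^{-i\om t}\hat\varphi(\om)\,U^\eps_\pm(\om,y)G_\pm(\om)\,d\om .
\]
On this line $|e^{-i\om t}\hat\varphi(\om)|\leq C_N\jp\om^{-N}e^{\sigma(|t|+\eta)}$. Choose
$\sigma=2W(Y)/\eps$. By Proposition \ref{main} and \eqref{hardy},
\[
\|A_\pm\|_{t,Y}\leq C\eps^{-3}
\exp\Big(\frac{2W(Y)}{\eps}\big(|t|+\eta+R+4a^2W(Y)-Y\big)\Big).
\]
This tends to $0$ with $\eps$, and together with \eqref{conv} it proves the proposition.
\end{proof}

\section{The Support Theorem}\label{sec:supp}

Theorem \ref{support} rests on two lemmas. In both, $\Psi$ is a finite energy wave with values in
$L^2_m$ which does not radiate beyond $R$, and $P_\ell$ is defined by \eqref{defP}.

\begin{lem}\label{lmom}
The moment condition \eqref{moment} holds for a given $\ell$ if and only if $P_\ell=0$.
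\end{lem}

\begin{lem}\label{ldec}
If $\Psi$ satisfies the decay condition in Theorem \ref{support}(c), then $P_\ell=0$ for all $\ell$.
\end{lem}

We assume these lemmas for the moment.

\begin{proof}[Proof of Theorem \ref{support}]
Lemma \ref{ucp}(i) and the inequality $\varrho\geq y$ show that (a) implies (c). Conditions (b) and
(c) pass to the components of $\Psi$ in the spaces $L^2_m$, so the two lemmas show that (c) implies
(b). Assume (b) and fix $m$. By Lemma \ref{lmom} all the $P_\ell$ vanish. Proposition
\ref{expansion}, with $\varphi$ tending to the Dirac mass, shows that the component of $\Psi$ in
$L^2_m$ vanishes for $|t|<y-4a^2W(y)-R$. By Lemma \ref{ucp}(ii) it vanishes in $\mc D_R$, which
gives (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmom}]
Fix $y$. Let $\Psi^\pm$ and $P^\pm$ be the products of $\Psi$ and $P_\ell$ with the characteristic
function of $\{\pm t>0\}$. The functions
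\[
N_\pm=\Pi_\ell\widehat{\Psi^\pm}-J_{\pm,\ell}-\widehat{P^\pm}
\]
are holomorphic in $\mathbb D_\pm$ and bounded by a power of $1/|\Im\om|$. By \eqref{defP},
$N_+(\om+i0)=-N_-(\om-i0)$. Hence $N_+$ extends holomorphically to $\mathbb D$
\cite[Theorem 3.1.12]{Ho}, and in particular it is bounded near $0$. The last part of
\eqref{bounds} gives $\widehat{\Psi^+}(i\sigma)=o(1/\sigma)$. Write
$P_\ell=\sum_kP_{\ell,k}(y)t^k/k!$, so that $\widehat{P^+}(i\sigma)=\sum_kP_{\ell,k}\sigma^{-k-1}$.
Since $G_+(i\sigma)=\hat F_+(i\sigma)/\sigma$, we obtain
\begin{equation}\label{pole}
u_+(y;i\sigma,\La_\ell(i\sigma))\;\Pi_\ell(i\sigma)\hat F_+(i\sigma)
=-\sum_kP_{\ell,k}(y)\,\sigma^{-k}+o(1).
\end{equation}
By Lemma \ref{model}(ii) and \eqref{hankel}, for each large $y$ the first factor has modulus
comparable to $\sigma^{-n}$ as $\sigma\to0$. So \eqref{moment} holds if and only if all the
$P_{\ell,k}(y)$ vanish for large $y$. By Lemma \ref{dim}, this means that $P_\ell=0$.
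\end{proof}

\begin{proof}[Proof of Lemma \ref{ldec}]
Let $\zeta$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Multiply the
Cauchy data of $\Psi$ by $\zeta(y/L)$. The resulting wave has energy $O(L^{-N})$ for every $N$. For
large $L$, Lemma \ref{ucp}(i) shows that it agrees with $\Psi$ at $y=L$ for $|t|\leq L/4$. By
\eqref{bounds},
\[
\|\Psi(t,y)\|=O(y^{-N})\quad\text{for }|t|\leq y/4,
\]
while $\|\Psi(t,y)\|=O(y^{1/2})$ for all $t$. The kernel $\mc F^{-1}(\chi\Pi_\ell)$ is rapidly
decreasing. Hence, for fixed $t$ and $h=1$, the first term on the right of \eqref{PB} is
$O(y^{-N})$. So are the other two, by Lemma \ref{Pbound}. Every coefficient of $P_\ell$ thus decays
rapidly, and Lemma \ref{dim} gives $P_\ell=0$.
\end{proof}

It remains to prove the two theorems on non-radiating waves.

\begin{proof}[Proof of Theorem \ref{null}]
The first assertion is Lemma \ref{dim}. For (i) we may fix $m$. As $\varphi$ tends to the Dirac mass,
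$\varphi*\Psi$ tends to $\Psi$ for $\|\cdot\|_{0,Y}$. Since $h^\eps_\ell(D)P_\ell\in\mc M_\ell$, the
claim follows from Proposition \ref{expansion}.

For (ii), let $P^{(j)}$ be multipoles with $\|P^{(j)}-\Psi\|_{0,Y}\to0$. Extend the Cauchy data of
$P^{(j)}-\Psi$ from $\{y\geq Y\}$ by reflection and a cut-off, and add them to those of $\Psi$. We
obtain finite energy waves $\Psi^{(j)}$ which tend to $\Psi$ in energy and have the same data as
$P^{(j)}$ on $\{y\geq Y\}$. Let $R=Y+a^2W(Y)$. The function $y+a^2W(y)$ is increasing, so
$\{\varrho>R\}\subset\{y>Y\}$. By Lemma \ref{ucp}(i), $\Psi^{(j)}=P^{(j)}$ in $\mc D_R$. On the
half-lines in \eqref{norad}, the radiation fields of $\Psi^{(j)}$ are then polynomials in $s$. They
are square integrable, so they vanish there. By Lemma \ref{exist} the same holds for $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{horizon}]
If $\p_t\Psi=0$ in $\mc D_R$, then the radiation fields are independent of $s$ on the half-lines in
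\eqref{norad}, and so they vanish there. Conversely, assume \eqref{norad} and fix $m$. Since $n=0$,
the $P_\ell$ are independent of $t$. Proposition \ref{expansion} gives $\p_t\Psi=0$ for
$|t|<y-4a^2W(y)-R$, and Lemma \ref{ucp}(ii) extends this to $\mc D_R$.

In that case $\Pi_\ell(0)\Psi(0,y)$ solves $p''=V_0p$ for $y>R$. It is a combination of $e_-\sim1$
and $e_+\sim y$, so it vanishes if it tends to $0$. Thus, if $\Psi(0,y)\to0$ weakly, then $\Psi=0$ for
$|t|<y-R$, and Lemma \ref{ucp}(ii) gives $\Psi=0$ in $\mc D_R$. The converse is clear.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{jost}]
We treat $k=k_+$, the other sign being symmetric. We use the classical Volterra equation
\begin{equation}\label{volt}
k(y)=1+\int_y^\infty\frac{e^{2i\om(s-y)}-1}{2i\om}\,V(s)k(s)\,ds .
\end{equation}
For $\Im\om\geq0$ the fraction is bounded by $\min(s-y,1/|\om|)$. Iteration gives existence,
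continuity and holomorphy, together with
\begin{equation}\label{first}
|k(y)|\leq\exp\Big(|\om|^{-1}\int_y^\infty|V|\,ds\Big).
\end{equation}
This proves the first bound in \eqref{j2}. The bound for $\p_yk$ follows from
$\p_yk=-\int_y^\infty e^{2i\om(s-y)}Vk\,ds$.

To prove the first bound in \eqref{j1}, translate $y$ so that $Y=1$, and choose the constant in $B$
so that $|V|\leq By^{-2}$. Put $Z=1+B/|\om|$. By \eqref{first}, $|k|\leq e$ for $y\geq Z$. For
$1\leq y\leq Z$, equation \eqref{volt} then gives
\[
|k(y)|\leq1+e+\int_y^Z(s-y)Bs^{-2}|k(s)|\,ds .
\]
Let $\nu>0$ solve $\nu(\nu+1)=B$, and put $\kappa(y)=4(Z/y)^\nu$. Then $\kappa''=By^{-2}\kappa$ and
$\kappa'(Z)<0$, so
\[
\kappa(y)\geq4+\int_y^Z(s-y)Bs^{-2}\kappa(s)\,ds .
\]
By comparison, $|k|\leq\kappa\leq4Z^{\sqrt B}$. The second bound in \eqref{j2} follows from this when
$|\La|\geq\jp\om$, and from \eqref{first} when $|\La|\leq\jp\om$.

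Finally, let $\om\neq0$ be real. Put $q_0=1$, and define $q_{j+1}$ by
\[
2i\om\,q_{j+1}'=Vq_j-q_j'',\qquad q_{j+1}(\infty)=0 .
\]
By \eqref{symbol}, $q_j$ is a symbol of order $-j$ in $y$, smooth in $(\om,\La)$. The sum
$q=q_0+\dots+q_N$ satisfies $q''+2i\om q'-Vq=O(y^{-N-2})$. So $k-q$ solves \eqref{volt} with the
constant $1$ replaced by a term which is $O(y^{-N-1})$. When this equation is differentiated in
$(\om,\La)$, each derivative costs at most one power of $y$. Hence the derivatives of order
$j\leq N$ of $k-q$ and of $\p_y(k-q)$ exist and are $O(y^{j-N-1})$. Since $N$ is arbitrary, this
proves the last assertion.
\end{proof}

\end{document}
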